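# The Cinti–Colasuonno theorem on a nonlocal Neumann problem: a disproof, and short proofs of two corrected versions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Cinti and Colasuonno's *A nonlocal supercritical Neumann problem* asserts that non-constant, radially monotone solutions exist in balls and annuli. This theorem cannot be given a simpler proof, because it is false: for every nonlinearity, all weak solutions with the asserted monotonicity are constant. We prove this by an elementary argument and locate the error. We then prove two corrected statements by one short iteration. The first keeps the operator and drops monotonicity, leaving one case open. The second keeps every conclusion, including monotonicity and arbitrary growth, for the regional fractional Laplacian.

## 1. Statements

Let $n\ge1$ and $1/2<s<1$. Let $\Omega\subset\mathbb R^n$ be an annulus $\{R_0<|x|<R\}$ or the ball $B_R$, in which case we put $R_0=0$. The problem is

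$$(-\Delta)^su+u=f(u),\quad u\ge0\quad\text{in }\Omega,\qquad \mathcal N_su=0\quad\text{in }\mathbb R^n\setminus\overline\Omega. \tag{P}$$

Here $K(x,y)=c_{n,s}|x-y|^{-n-2s}$, and $\mathcal N_su(z)=\int_\Omega(u(z)-u(y))K(z,y)\,dy$ is the nonlocal normal derivative of [DRV]. Put $Q=\mathbb R^{2n}\setminus(\Omega^c)^2$ and

$$\mathcal E(u,v)=\frac12\iint_Q(u(x)-u(y))(v(x)-v(y))K(x,y)\,dx\,dy,\qquad [u]^2=\mathcal E(u,u).$$

Let $H$ be the Hilbert space of functions on $\mathbb R^n$ with $[u]^2+\int_\Omega u^2<\infty$. We write $Lu=h$ if $u\in H$ and $\mathcal E(u,v)=\int_\Omega hv$ for all $v\in H$. A *weak solution* of (P) is a function $u\ge0$ with $Lu=f(u)-u$.

Unless stated otherwise, monotonicity, $\sup$, $\inf$ and the norms $\|\cdot\|_q$ refer to $\Omega$. Let $\lambda_2^{\rm rad}$ be the infimum of $[v]^2/\|v\|_2^2$ over radial $v$ with $\int_\Omega v=0$. Let $\lambda_2^{+,\rm r}\ge\lambda_2^{\rm rad}$ be the infimum over those $v$ that are also non-decreasing.

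**Claim** ([CC, Theorem 1.1]). *Let $f\in C^{1,\gamma}([0,\infty))$ satisfy $f(0)=0$, $f'(0)<1$ and $\liminf_{t\to\infty}f(t)/t>1$. Suppose that $N\ge1$ different constants $u_0>0$ satisfy*

$$f(u_0)=u_0,\qquad f'(u_0)>1+\lambda_2^{+,\rm r}. \tag{$f_3$}$$

*Then (P) has $N$ different non-constant, radial, non-decreasing, a.e. positive $C^2$ solutions. In an annulus it also has $N$ such non-increasing solutions.*

The solutions in the Claim are weak solutions in the above sense; see [CC, Definition 3.3 and Proposition 4.12]. We use the arXiv numbering.

### Previous results

Serra and Tilli [ST] introduced the cone of monotone radial functions for supercritical Neumann problems. The analogue of the Claim is due to Bonheure, Noris and Weth [BNW] for the Laplacian, and to Colasuonno and Noris [CN] for the $p$-Laplacian. The argument of [CC] follows these papers, using a cone-preserving deformation and a mountain pass theorem in the cone. An extension to $s\le1/2$ is stated in [CC2]. I know of no other proof of the Claim and of no published correction.

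For subcritical nonlinearities with the Ambrosetti–Rabinowitz condition and small diffusion, non-constant solutions are obtained in [BM].

### New results

**Theorem A (the Claim is false).** *Let $f$ be any continuous function. Every radial non-decreasing weak solution of (P) is constant. In an annulus, so is every radial non-increasing weak solution. The same holds for pointwise solutions that are $C^2$ and Lipschitz in $\Omega$.*

The hypotheses of the Claim hold, for example, for $f(t)=t^p$ with $p>1+\lambda_2^{+,\rm r}$. So the Claim fails for every $n$, $s$ and $\Omega$.

Functions that satisfy (P) only pointwise, with no control at $\partial\Omega$, need not solve the Neumann problem. The standard example is $|x_n|^{2s-1}$ for the homogeneous equation in a half-space [AFR, Remark 1.2]. Such functions are not what [CC] constructs, and we do not consider them.

In the next two theorems we assume only that $f\in C^1([0,\infty))$ and $f(0)=0$. Given a fixed point $u_0>0$ with $f'(u_0)>1$, let $u_-<u_0<u_+$ be the neighbouring fixed points of $f$. We put $u_+=\infty$ if there is none above $u_0$.

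**Theorem B (same problem, without monotonicity).** *Let $f(u_0)=u_0>0$ and $f'(u_0)>1+\lambda_2^{\rm rad}$. Assume one of the following:*

1. *$u_+<\infty$;*
2. *$\Omega$ is an annulus, or $n=1$;*
3. *$n\ge2$ and $f(t)\le C(1+t^p)$ for some $1<p<\frac{n+2s}{n-2s}$.*

*Then (P) has a bounded, non-constant, radial weak solution $u\in C^2(\Omega)$ with $u_-<u<u_+$ in $\Omega$. Different constants $u_0$ give different solutions. Among $N$ such constants, condition 1 holds automatically for all but the largest.*

**Theorem C (all conclusions, for the regional operator).** *Replace $Q$ by $\Omega\times\Omega$, so that $H=H^s(\Omega)$ and $L$ is the regional fractional Laplacian with its natural Neumann condition. For each $u_0$ satisfying $(f_3)$, the equation $Lu+u=f(u)$ has a bounded, non-constant, radial, non-decreasing solution $u\in C^2(\Omega)$ with $u_-<u<u_+$. In an annulus it also has a non-increasing one. Different constants $u_0$ give different solutions. No growth condition on $f$ is needed.*

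**What is not proved.** Theorem B gives the Claim with monotonicity deleted, except for one solution in one case. The exception is the solution attached to the largest fixed point of $f$, in a ball with $n\ge2$, when condition 3 fails. I do not know whether that solution always exists.

### Standard facts used

**(F1)** The space $H^s(\Omega)$, and hence $H$, embeds compactly in $L^2(\Omega)$. It embeds continuously in $L^{2^*}(\Omega)$, where $2^*=2n/(n-2s)$, if $n\ge2$. It embeds in $L^\infty(\Omega)$ if $n=1$. See [DPV, Sections 6–8].

**(F2)** Let $D=\{r_1<|x|<R\}\subset\Omega$, where $r_1>0$ or $n=1$. Then $\operatorname{osc}_Dv\le C[v]$ for radial $v$.

To see this, write $x=r\theta$ and $y=\rho\omega$ with $|\theta|=|\omega|=1$. Keep only the pairs in $D\times D$ with $|\theta-\omega|\le|r-\rho|/R$. This bounds the $H^s(r_1,R)$ seminorm of the profile of $v$ by $C[v]$. The one-dimensional Morrey inequality then applies.

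**(F3)** Let $v\in L^\infty(\mathbb R^n)$ satisfy $(-\Delta)^sv=h$ in $\Omega$ in the sense of distributions, with $2s>1$. If $h\in L^\infty_{\rm loc}(\Omega)$, then $v\in C^1(\Omega)$. If $h\in C^1(\Omega)$, then $v\in C^2(\Omega)$. See [RS, Theorem 1.1 and Corollary 3.5].

No result of [CC] is used.

## 2. Proof of Theorem A

Suppose $Lw=h$. Testing with functions supported outside $\overline\Omega$ gives $\mathcal N_sw=0$, that is,

$$w(z)=\frac{\int_\Omega w(y)K(z,y)\,dy}{\int_\Omega K(z,y)\,dy}\qquad\text{for a.e. }z\notin\overline\Omega. \tag{1}$$

The idea is that these exterior averages stay too far from a boundary extremum for $Lw$ to remain bounded. The divergence in the next lemma reflects the logarithmic boundary singularity found by Abatangelo [Ab]; see also [AFR].

**Lemma 1.** *Let $w\ge0$ satisfy (1), with $0<\int_\Omega w<\infty$. Let $x_j\in\Omega$ and $\varepsilon_j\ge0$ satisfy $\operatorname{dist}(x_j,\partial\Omega)\to0$ and $\varepsilon_j\to0$. Then*

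$$\int_{\Omega^c}(w(z)-\varepsilon_j)^+K(x_j,z)\,dz\to\infty .$$

*Proof.* Let $d(z)=\operatorname{dist}(z,\Omega)$. When $0<d(z)\le1$, the numerator in (1) is bounded below by a positive constant. The denominator is at most $\int_{|y-z|\ge d(z)}K(z,y)\,dy=Cd(z)^{-2s}$. Hence $w(z)\ge c\,d(z)^{2s}$.

By passing to subsequences, we may assume $x_j\to x_0\in\partial\Omega$. There is a small truncated open cone $\Gamma\subset\Omega^c$ with vertex $x_0$ on which $d(z)\ge|z-x_0|/2$. By Fatou's lemma, the lower limit of the integrals is at least

$$\int_\Gamma w(z)K(x_0,z)\,dz\ge c\int_\Gamma|z-x_0|^{-n}\,dz=\infty.\qquad\square$$

**Lemma 2.** *Let $w\ge0$ and $Lw=h$, where $h$ is bounded and $h\ge-A$. Let $\varepsilon>0$, and let $0\le\varphi\in H$ with $\int_\Omega\varphi>0$. Suppose that either $\varphi=(\varepsilon-w)^+$ or $\varphi w\equiv0$. Then some $x\in\Omega$ with $\varphi(x)>0$ satisfies*

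$$\int_{\mathbb R^n}(w(y)-\varepsilon)^+K(x,y)\,dy\le A.$$

*Proof.* Put $\psi=(w-\varepsilon)^+$. For all $x,y$,

$$(w(y)-w(x))(\varphi(x)-\varphi(y))\ge\varphi(x)\psi(y)+\varphi(y)\psi(x).$$

In the first case the two sides differ by $(\varphi(x)-\varphi(y))^2$. In the second case the left side equals $\varphi(x)w(y)+\varphi(y)w(x)$.

Integrate against $K/2$ over the symmetric set $Q\supset\Omega\times\mathbb R^n$. This gives

$$\int_\Omega\varphi(x)\int_{\mathbb R^n}\psi(y)K(x,y)\,dy\,dx\le-\mathcal E(w,\varphi)=-\int_\Omega h\varphi\le A\int_\Omega\varphi ,$$

and the lemma follows. $\square$

**Proposition 3.** *If $u\in H$ is radial, bounded and radially monotone in $\Omega$, and $Lu\in L^\infty(\Omega)$, then $u$ is constant.*

*Proof.* Replacing $u$ by $-u$ if necessary, assume that $u$ is non-decreasing. Put $w=\sup_\Omega u-u$. Then $Lw$ is bounded, $w\ge0$ on $\mathbb R^n$ by (1), and $w$ decreases to $0$ as $|x|\uparrow R$. Suppose that $w\not\equiv0$. For small $\varepsilon>0$, choose a test function as follows.

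- If $w>0$ in $\Omega$, take $\varphi_\varepsilon=(\varepsilon-w)^+$.
- Otherwise $w$ vanishes on a shell $\{r<|x|<R\}$. Take any nonzero $\varphi_\varepsilon\ge0$ in $C_c^\infty(\{R-\varepsilon<|x|<R\})$.

In both cases $\Omega\cap\{\varphi_\varepsilon>0\}$ has positive measure and shrinks to the sphere $|x|=R$ as $\varepsilon\to0$. Apply Lemma 2 with $A=\|Lw\|_\infty$. The resulting points $x_\varepsilon$ contradict Lemma 1. $\square$

*Proof of Theorem A.* The weak solutions in question are bounded, by (F2) and, in the ball, by monotonicity. So $Lu=f(u)-u$ is bounded, and Proposition 3 applies.

Now let $u$ be a non-constant, radially monotone pointwise solution that is $C^2$ and Lipschitz in $\Omega$. Choose the sign so that $w=\pm(u(R^-)-u)\ge0$, and put $W=w\mathbf 1_\Omega$. In $\Omega$ we have

$$(-\Delta)^sW(x)=(-\Delta)^sw(x)+\int_{\Omega^c}w(z)K(x,z)\,dz .$$

The first term on the right is bounded. By Lemma 1, $(-\Delta)^sW\ge1$ in a small ball $B=B_\rho(y_0)\subset\Omega$ that touches the sphere $|x|=R$.

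For a suitable $c>0$, the function $\zeta=c(\rho^2-|x-y_0|^2)_+^s$ satisfies $(-\Delta)^s\zeta=1$ in $B$ [G]. The difference $W-\zeta$ is continuous on $\overline B$ and non-negative outside $B$. At a negative minimum its fractional Laplacian would be negative, so $W\ge\zeta$. Thus $w\ge c'(R-|x|)^s$ along the radius ending at the touching point. This contradicts the Lipschitz bound $w\le C(R-|x|)$. $\square$

**The error in [CC].** Lemma 4.6 of [CC] asserts that the solution of $Lv+v=h$ is monotone for the bounded monotone data $h$ considered there. By Proposition 3, this fails for every non-constant such $h$.

The proof in [CC] tests the equation with $\varphi=(v-v(r))^+\mathbf 1_{\{R_0<|x|\le r\}}$ and uses $\mathcal E(v,\varphi)\ge\mathcal E(\varphi,\varphi)$. For $x$ in the shell and $y$ outside it, the integrand of $\mathcal E(v,\varphi)-\mathcal E(\varphi,\varphi)$ is

$$\varphi(x)\,(v(r)-v(y))\,K(x,y).$$

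This is negative where $\varphi(x)>0$ and $v(y)>v(r)$. The term has no counterpart for the Laplacian.

The proof of Proposition 3 works for all $s\in(0,1)$. It therefore also excludes bounded solutions of the kind asserted in [CC2].

## 3. An existence principle

From now on we treat two settings together.

- **Setting B.** The form is that of Section 1, and $\mathcal C$ is the set of radial functions in $H$.
- **Setting C.** Here $Q=\Omega\times\Omega$, and $\mathcal C$ is the set of radial non-decreasing functions in $H^s(\Omega)$. In an annulus, $\mathcal C$ may instead be the set of non-increasing ones.

In both settings $\mathcal C$ is closed, convex, and stable under composition with non-decreasing Lipschitz functions. Facts (F1) and (F2) hold in both. Lemma 2 holds in Setting C with the same proof, the integral being taken over $\Omega$.

For $m>0$ put $\langle u,v\rangle=\mathcal E(u,v)+m\int_\Omega uv$ and $\|v\|_H^2=\langle v,v\rangle$. For bounded $h$, the Riesz theorem gives a unique solution $v=Sh$ of $Lv+mv=h$, and $\|Sh\|_H\le C\|h\|_2$. Testing with the negative part of $v$ shows that $S$ preserves order. Also $S1=1/m$.

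**Lemma 4.** *If $\max\{1,n/(2s)\}<q<\infty$, then $\|Sh\|_\infty\le C\|h\|_q$.*

*Proof.* This is Stampacchia's argument. Let $q'$ be the conjugate exponent. By (F1), $H$ embeds in $L^\nu(\Omega)$ for some $\nu>2q'$. Let $v=Sh$ and $\alpha(k)=|\Omega\cap\{v>k\}|$ for $k\ge0$. Testing with $(v-k)^+$ gives

$$\|(v-k)^+\|_\nu\le C\|h\|_q\,\alpha(k)^{1/q'-1/\nu}.$$

Hence, for $l>k$,

$$\alpha(l)\le\Big(\frac{C\|h\|_q}{l-k}\Big)^{\nu}\alpha(k)^{\nu/q'-1}.$$

Since $\nu/q'-1>1$, iteration [KS, Lemma II.B.1] gives $\alpha(C'\|h\|_q)=0$. The same argument applies to $-v$. $\square$

**Lemma 5.** *If $h\in\mathcal C$ is bounded, then $Sh\in\mathcal C$.*

*Proof.* By uniqueness $Sh$ is radial, which settles Setting B. In Setting C we may assume, by linearity, that $h$ is non-decreasing. We use the uniformization argument for monotone Markov chains [KK].

Let $\bar K(r,\rho)$ be the mean of $K(x,y)$ over $|x|=r$ and $|y|=\rho$. The function $K(\cdot,y)$ is subharmonic away from $y$. Hence for $r<\rho$ we have $\bar K(r,\rho)=\rho^{-n-2s}\kappa(r/\rho)$, with $\kappa$ positive and non-decreasing. By symmetry, $\bar K(r,\rho)=r^{-n-2s}\kappa(\rho/r)$ for $r>\rho$. So $\bar K(\cdot,\rho)$ is non-decreasing to the left of $\rho$ and non-increasing to the right. The same is true of $K_j=\min\{\bar K,j\}$.

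Let $\mu$ be the image of Lebesgue measure on $\Omega$ under $x\mapsto|x|$. Put $c_j=j|\Omega|$ and

$$L_jv(r)=\int(v(r)-v(\rho))K_j(r,\rho)\,d\mu(\rho),\qquad P_j=2c_j-L_j .$$

The operator $P_j$ preserves positivity and has norm $2c_j$ on $L^\infty$. For $v=\mathbf 1_{(\tau,R)}$,

$$P_jv(r)=\begin{cases}\int_\tau^RK_j(r,\rho)\,d\mu(\rho)\le c_j,&r<\tau,\\[2pt] 2c_j-\int_{R_0}^\tau K_j(r,\rho)\,d\mu(\rho)\ge c_j,&r>\tau,\end{cases}$$

and this function is non-decreasing. Every bounded non-decreasing function is an $L^\infty$ limit of constants plus positive combinations of such steps. So $P_j$ preserves non-decreasing functions. Therefore

$$v_j=(m+L_j)^{-1}h=\sum_{i\ge0}(m+2c_j)^{-i-1}P_j^ih$$

is non-decreasing, and $|v_j|\le\|h\|_\infty/m$.

Among radial $L^2$ functions, $v_j$ minimizes the convex functional

$$J_j(v)=\int\Big(\tfrac12vL_jv+\tfrac m2v^2-hv\Big)d\mu .$$

These functionals increase to $J(v)=\frac12\|v\|_H^2-\int_\Omega hv$, whose unique minimizer is $Sh$. Along a subsequence, $v_j$ converges weakly in $L^2$ to a non-decreasing function $v$. For each $i$,

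$$J_i(v)\le\liminf_jJ_i(v_j)\le\liminf_jJ_j(v_j)\le J(Sh).$$

Letting $i\to\infty$ gives $v=Sh$. $\square$

The next proposition replaces the Palais–Smale condition, the deformation lemma, the mountain pass geometry and the non-constancy argument of [CC]. It combines two classical ideas: the threshold argument for order-preserving maps (compare [DH]) and the energy decrease of convex–concave iteration.

**Proposition 6.** *Let $a<u_0<b$, and let $g\in C^1([a,b])$ vanish at $a$, $u_0$ and $b$. Suppose that some $\phi\in\mathcal C$ satisfies*

$$\int_\Omega\phi=0,\qquad[\phi]^2<g'(u_0)\|\phi\|_2^2 . \tag{2}$$

*Put $G(t)=\int_{u_0}^tg$ and $E(v)=\frac12[v]^2-\int_\Omega G(v)$. Then there is a non-constant $u\in\mathcal C$ with*

$$Lu=g(u),\qquad a\le\inf u\le u_0\le\sup u\le b,\qquad E(u)<0 .$$

*Proof.* **The iteration.** Fix $m>\max|g'|$. On $\mathcal X=\{v\in\mathcal C:a\le v\le b\text{ in }\Omega\}$ define

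$$Tv=S(g(v)+mv).$$

The map $T$ preserves order. On constants it is the strictly increasing map $c\mapsto c+g(c)/m$, which fixes $a$, $u_0$ and $b$. Hence $T\mathcal X\subset\mathcal X$ by Lemma 5, and $T$ preserves each of the conditions $\sup v<u_0$ and $\inf v>u_0$. By Lemma 4, $T$ is continuous from $\mathcal X$, with the $L^2(\Omega)$ topology, into both $H$ and $L^\infty(\Omega)$.

The function $\Phi(t)=G(t)+mt^2/2$ is convex, so

$$\int_\Omega\big(\Phi(Tv)-\Phi(v)\big)\ge\int_\Omega\Phi'(v)(Tv-v)=\langle Tv,Tv-v\rangle .$$

Since $E(v)=\frac12\|v\|_H^2-\int_\Omega\Phi(v)$, it follows that

$$E(Tv)\le E(v)-\tfrac12\|Tv-v\|_H^2. \tag{3}$$

**The starting point.** After truncating $\phi$ at a high level, subtracting its mean and rescaling, we may assume that $|\phi|\le1$. For $t\in[-2,2]$ put $z_t=u_0+\varepsilon(\phi+t)$. Uniformly in $t$,

$$E(z_t)=\frac{\varepsilon^2}2\Big([\phi]^2-g'(u_0)\|\phi\|_2^2-g'(u_0)t^2|\Omega|\Big)+o(\varepsilon^2).$$

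Fix $\varepsilon>0$ so small that $z_t\in\mathcal X$ and $E(z_t)<0$ for all $t$. Consider the sets

$$\{t:\sup T^kz_t<u_0\text{ for some }k\ge0\},\qquad\{t:\inf T^kz_t>u_0\text{ for some }k\ge0\}.$$

They are open in $[-2,2]$ and disjoint, and they contain $-2$ and $2$ respectively. So some $t$ lies in neither. For this $t$, the iterates $v_k=T^kz_t$ satisfy $\inf v_k\le u_0\le\sup v_k$ for all $k$.

**The limit.** Since $G$ is bounded, (3) shows that $(v_k)$ is bounded in $H$ and that $\|v_{k+1}-v_k\|_H\to0$. A subsequence $v_{k_j}$ converges to some $u\in\mathcal X$, weakly in $H$ and strongly in $L^2(\Omega)$. Then $v_{k_j+1}\to Tu$ in $H$ and in $L^\infty(\Omega)$.

Hence $Tu=u$, which means $Lu=g(u)$. Uniform convergence gives $\inf u\le u_0\le\sup u$, and (3) gives $E(u)\le E(z_t)<0$. If $u$ were constant, it would equal $u_0$. This is impossible because $E(u_0)=0$. $\square$

## 4. Proofs of Theorems B and C

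Put $g(t)=f(t)-t$. Then $g<0$ on $(u_-,u_0)$ and $g>0$ on $(u_0,u_+)$. The hypothesis on $f'(u_0)$ provides a function $\phi$ as in (2). In Setting C, note that restriction to $\Omega\times\Omega$ can only decrease $[\phi]$, and use $-\phi$ for the non-increasing cone.

If $u_+<\infty$, apply Proposition 6 on $[u_-,u_+]$ and go to Step 3.

If $u_+=\infty$, take $\Lambda>u_0$ and a smooth function $\chi$ with $0\le\chi\le1$, $\chi=1$ on $[0,\Lambda]$ and $\chi(\Lambda+1)=0$. Apply Proposition 6 to $\chi g$ on $[u_-,\Lambda+1]$. It gives a non-constant $u\in\mathcal C$ with

$$Lu=h:=\chi(u)g(u),\qquad\inf u\le u_0,\qquad\tfrac12[u]^2<\int_\Omega G(u), \tag{4}$$

where now $G(t)=\int_{u_0}^t\chi g$. It suffices to bound $\sup u$ independently of $\Lambda$, since then $Lu=g(u)$ for large $\Lambda$. All constants in Steps 1 and 2 are independent of $\Lambda$.

### Step 1. A bound away from the origin

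We have $h\ge-A$, where $A=\max_{[u_-,u_0]}|g|$. Testing with $1$ gives $\int_\Omega h=0$, so $\|h\|_1\le2A|\Omega|$.

Apply Lemma 2 to $w=u-\inf u$, with $\varepsilon=1$ and $\varphi=(1-w)^+$. Since $K$ is bounded below on $\Omega\times\Omega$, we get $\int_\Omega(w-1)^+\le C$. Hence $\|u\|_1\le C$.

For $M>0$, testing with $u\wedge M=\min\{u,M\}$ gives

$$[u\wedge M]^2\le\mathcal E(u,u\wedge M)\le M\|h\|_1\le CM. \tag{5}$$

For $D$ as in (F2), it follows that

$$\sup_D(u\wedge M)\le\|u\|_1/|D|+C\sqrt M .$$

The right side is less than $M$ for a fixed large $M$. So $u\le M$ on $D$.

If $\Omega$ is an annulus or $n=1$, take $r_1=R_0$; this bounds $u$ on $\Omega$. If $\Omega$ is a ball and $u$ is non-decreasing, take $r_1=R/2$ and use $\sup_\Omega u=\sup_Du$. This gives the required bound for Theorem C and for case 2 of Theorem B.

### Step 2. The ball under condition 3 of Theorem B

By Step 1, $u\le M$ on $\Omega\setminus B_{R/4}$. For $|z|>R$, the values of $K(z,\cdot)$ on $B_{R/4}$ are comparable to one another, uniformly in $z$. So (1) gives $u(z)\le M+C\|u\|_1$. After enlarging $M$, we have $0\le u\le M$ on $\mathbb R^n\setminus B_{R/4}$.

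We use a localized Pohozaev identity (compare [DFW]). By (F3), $u\in C^2(\Omega)$. Fix $X\in C_c^\infty(\Omega;\mathbb R^n)$ with $X(x)=x$ on $B_{R/2}$. Testing with $X\cdot\nabla u$ gives

$$\frac14\iint_Q(u(x)-u(y))^2\beta K\,dx\,dy=\int_\Omega G(u)\operatorname{div}X, \tag{6}$$

where

$$\beta(x,y)=\operatorname{div}X(x)+\operatorname{div}X(y)-(n+2s)\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.$$

To check (6), note that $\int_\Omega h\,X\cdot\nabla u=-\int_\Omega G(u)\operatorname{div}X$, while

$$\mathcal E(u,X\cdot\nabla u)=\lim_{\delta\to0}\frac12\iint_{|x-y|>\delta}X(x)\cdot\nabla_x\big((u(x)-u(y))^2\big)K\,dx\,dy .$$

Integrate by parts in $x$ and symmetrize in $x$ and $y$. The boundary term on $|x-y|=\delta$ then contains the factor $X(x)-X(y)$, so it is $O(\delta^{2-2s})$ and tends to zero. This proves (6).

The function $\beta$ is bounded and equals $n-2s$ on $B_{R/2}\times B_{R/2}$. On the rest of $Q$, write $u=u\wedge M+(u-M)^+$. The first summand is controlled by (5). The second vanishes outside $B_{R/4}$, so it contributes at most $C\|u\|_2^2$. Thus the left side of (6) is at most

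$$\frac{n-2s}2[u]^2+C(1+\|u\|_2^2).$$

Outside $B_{R/4}$ we have $|G(u)|\le C$. By (4), the right side of (6) is therefore at least

$$n\int_\Omega G(u)-C\ge\frac n2[u]^2-C.$$

Comparing the two bounds gives $s[u]^2\le C(1+\|u\|_2^2)$. By (F1), $\|u\|_{2^*}\le C(1+\|u\|_2)$. Interpolation gives $\|u\|_2\le\|u\|_1^{1-\theta}\|u\|_{2^*}^\theta$ with $\theta<1$. Hence $\|u\|_{2^*}\le C$.

Since $p<\frac{n+2s}{n-2s}$, we can choose $q>n/(2s)$ and $\sigma\in(0,1)$ with $(p-\sigma)q\le2^*$. With $m=1$ we have $u=S(h+u)$ and $|h+u|\le C(1+u^p)$. Lemma 4 gives

$$\|u\|_\infty\le C(1+\|u^p\|_q)\le C(1+\|u\|_\infty^\sigma).$$

So $\|u\|_\infty\le C$.

### Step 3. Regularity, positivity and multiplicity

In every case we now have a bounded non-constant $u\in\mathcal C$ with $Lu=g(u)$ and $u_-\le u\le u_+$.

In Setting B, these bounds extend to $\mathbb R^n$ by (1), and $(-\Delta)^su=g(u)$ in $\Omega$. In Setting C, the extension of $u$ by zero satisfies

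$$(-\Delta)^su=g(u)+u\int_{\Omega^c}K(\cdot,z)\,dz\quad\text{in }\Omega,$$

and the last integral is smooth in $\Omega$. In both settings, two applications of (F3) give $u\in C^2(\Omega)$. The equation then holds pointwise.

Suppose that $u(x)=u_-$ at some $x\in\Omega$. Since $u$ is non-constant,

$$0=g(u(x))=\int(u_--u(y))K(x,y)\,dy<0,$$

where the integral is over $\mathbb R^n$ in Setting B and over $\Omega$ in Setting C. This contradiction shows that $u>u_-\ge0$. Likewise $u<u_+$.

Finally, let $u_0<u_0'$ be two admissible constants. Then $g$ is positive just to the right of $u_0$ and negative just to the left of $u_0'$, so it vanishes in between. Hence $u_+\le u_-'<\infty$, and the corresponding solutions satisfy $u<u_+\le u_-'<u'$. This completes the proofs of Theorems B and C. $\square$
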